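\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\bD{\mathbb{D}}
\def\sF{\mathscr{F}}
\def\sQ{\mathscr{Q}}
\def\Leb{\operatorname{Leb}}

\begin{document}

\title[Convergence of birth-death processes]{Weak convergence of birth-death processes via holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An explosive birth-death process is specified by its density matrix and by a triple $(\gamma,\beta,\nu)$ that governs its behavior at infinity. Li proved that if the triples converge and the limiting process is Feller, then the laws of the processes converge weakly for the Skorohod topology. Li also proved weak convergence for Wang's approximation by Doob processes.

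We give a short proof that uses neither generators nor martingales. A birth-death process capped at a level $N$ waits at least an exponential time between jumps, whatever it does at infinity, and this gives tightness at once. The Feller assumption is not needed. The same cap shows that Wang's approximation converges almost surely for the Skorohod topology, which answers a question of Li.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC1}

A birth-death process on $\bN=\{0,1,\dots\}$ may reach $\infty$ in finite time, and its density matrix $Q$ does not say what happens next. The possible continuations, called $Q$-processes, were classified by Feller \cite{F59} and Yang (see \cite[Chapter~7]{WY92}). Apart from the minimal one, they are indexed by triples $(\gamma,\beta,\nu)$, whose entries measure killing at $\infty$, reflection at $\infty$, and jumps from $\infty$ into $\bN$. Li \cite{LiRK} realized each of them as a c\`adl\`ag strong Markov process on a compact space. Those with $\beta=0$ and $\nu$ finite are the \emph{Doob processes}, which restart from a fixed distribution after each explosion. The remaining ones are Feller processes.

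When $\nu$ is infinite the paths are complicated, and one would like to approximate them by simpler ones. There are two usual ways to do so. The first is to approximate the triple, for instance by restricting $\nu$ to $\{0,\dots,n\}$. The second, due to Wang (see \cite[Chapter~6]{WY92}), is to delete from the path every stretch between an explosion and the next visit to $\{0,\dots,n\}$.

The main theorem of Li's paper \cite[Theorem~5.7]{LiA} says that convergence of the triples implies weak convergence of the laws for the Skorohod topology, provided that the limit is a Feller process. Its companion \cite[Theorem~6.1]{LiA} gives the same conclusion for Wang's approximation. If the approximating processes are themselves Feller, one can appeal to the general convergence theorem for Feller semigroups, as in \cite[\S9]{LiRK}. Doob processes are the obstacle. To treat them, \cite{LiA} finds a space of functions on which a Doob semigroup is strongly continuous, computes the generator there, corrects test functions to fit the varying boundary conditions, proves uniform convergence of the semigroups, and obtains tightness from a martingale criterion. We know of no other proof of the full result.

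The purpose of this paper is to replace all these steps by one observation. Cap the process at level $N$, that is, consider $X\wedge N$. In the metric of the compact state space this moves the path by at most $1/(N+1)$. The capped process can enter its top level only from $N-1$, and at that moment $X$ is exactly at $N$. Each sojourn of $X\wedge N$ therefore begins with a full holding time of $X$ at one of the states $0,\dots,N$, unless the process has been killed. So the jumps of $X\wedge N$ are unlikely to be close together, and the bound does not involve $(\gamma,\beta,\nu)$. This is Lemma~\ref{LM41}. After it, only the convergence of the transition matrices has to be checked.

We obtain Li's main theorem as Theorem~\ref{THM43}, with no Feller assumption and no division into cases. In fact, weak convergence of the laws is \emph{equivalent} to convergence of the transition matrices, once the cemetery is counted as a state (Theorem~\ref{THM42}). For Wang's approximation the cap gives almost sure convergence in the Skorohod topology (Theorem~\ref{THM52}). This contains \cite[Theorems~6.1 and~6.2]{LiA} and answers the question raised at the end of \cite[\S6.2]{LiA}. The intermediate results of \cite{LiA} on generators and on uniform convergence of semigroups are neither used nor reproved.

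Several ingredients are not new. The two short lemmas of \S\ref{SEC3} follow \cite[Lemma~5.3]{LiA} and one implication of \cite[Theorem~3.2]{LiA}; we prove them in full. Deriving tightness from the gaps between successive stopping times is classical, see \cite[Chapter~3, \S8]{EK86}. Beltr\'an and Landim \cite[\S5]{BL} use it for finite-valued projections of Markov chains. In \S\ref{SEC5}, the fact that the deleted time tends to zero is the idea behind the known pointwise convergence of Wang's approximation \cite{WY92, LiT}. The step from there to the Skorohod topology is a special case, proved directly, of the continuity of composition \cite{W80}. A related almost sure approximation for K processes is \cite[Theorem~3.5]{FP}.

Our notation is close to that of \cite{LiA}. The superscript $(n)$ marks objects attached to the $n$th approximating process, and $m(f)$ is the integral of $f$ against a measure $m$. By \emph{Scheff\'e's lemma} we mean the following: if nonnegative functions $f_n$ on a countable set converge pointwise to $f$ and $\sum f_n\to\sum f<\infty$, then $\sum|f_n-f|\to0$.

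\section{Preliminaries on birth-death processes}\label{SEC2}

Fix a tridiagonal matrix $Q=(q_{ij})_{i,j\in\bN}$ with
\[
q_{k,k-1}=a_k,\qquad q_{k,k+1}=b_k,\qquad -q_{kk}=q_k:=a_k+b_k,
\]
where $a_0=0$ and all other $a_k$ and $b_k$ are positive. A \emph{$Q$-process} is a Markov chain with a standard, possibly substochastic, transition matrix $(p_{ij}(t))$ such that $p_{ij}'(0)=q_{ij}$. We add an absorbing cemetery $\partial$ and put $p_{i\partial}(t):=1-\sum_{j\in\bN}p_{ij}(t)$, so that the matrix is stochastic on $\bN_\partial:=\bN\cup\{\partial\}$. The resolvent matrix is
\[
\Phi_{ij}(\alpha):=\int_0^\infty e^{-\alpha t}p_{ij}(t)\,dt,\qquad i,j\in\bN_\partial,\ \alpha>0.
\]

\subsection{State space}

Embed $\overline{\bN}_\partial:=\bN\cup\{\infty,\partial\}$ in the real line by $k\mapsto 1/(k+1)$, $\infty\mapsto0$, $\partial\mapsto-1$, and let $r$ be the induced metric. This space is compact, and every point except $\infty$ is isolated. For $N\in\bN$ set
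\[
F_N:=\{0,1,\dots,N,\partial\}.
\]
With the convention $\partial\wedge N:=\partial$, the cap $x\mapsto x\wedge N$ maps $\overline{\bN}_\partial$ continuously onto $F_N$, and
\begin{equation}\label{eq:cap}
r(x,y)\le \frac1{N+1}\qquad\text{whenever }x\wedge N=y\wedge N.
\end{equation}

Let $\mathcal P(\bN_\partial)$ be the set of probability measures on the discrete space $\bN_\partial$. Weak convergence $\lambda^{(n)}\to\lambda$ in this set means that $\lambda^{(n)}_i\to\lambda_i$ for each $i$. By Scheff\'e's lemma it implies $\sum_i|\lambda^{(n)}_i-\lambda_i|\to0$.

\subsection{Skorohod topology}

Let $\bD$ be the space of c\`adl\`ag paths $\omega:[0,\infty)\to\overline{\bN}_\partial$, with the Skorohod metric $d$ of \cite[Chapter~3, (5.2)]{EK86}. If $\omega\in\bD$, then $\omega\wedge N$ is a c\`adl\`ag path in a finite set, so it has finitely many jumps in bounded time. Put
\[
w'(\omega,\delta,T):=\inf\ \max_{0\le m<M}\ \sup_{s,t\in[t_m,t_{m+1})}r(\omega(s),\omega(t)),
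\]
where the infimum runs over all partitions $0=t_0<\dots<t_{M-1}<T\le t_M$ whose gaps all exceed $\delta$. We use two textbook facts from \cite[Chapter~3]{EK86}. The first is Corollary~7.4 together with Theorem~7.8(b), for a compact state space. The second is in \S5.

\begin{itemize}
\item[(S1)] Probability measures $P_n$ on $\bD$ converge weakly to a probability measure $P$ if their finite-dimensional distributions converge to those of $P$ and, for all $\varepsilon,T>0$, there is $\delta>0$ with
\[
\limsup_{n\to\infty} P_n\big(w'(\cdot,\delta,T)\ge\varepsilon\big)\le\varepsilon.
\]
\item[(S2)] The metric $d$ is at most the uniform distance. One has $d(\omega_n,\omega)\to0$ if and only if, for each $T>0$, there are increasing homeomorphisms $\ell_n$ of $[0,\infty)$ such that $\ell_n(t)\to t$ and $\omega_n(\ell_n(t))\to\omega(t)$ uniformly on $[0,T]$. In that case $\omega_n(t)\to\omega(t)$ at every continuity point of $\omega$, hence for almost every $t$.
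\end{itemize}

\subsection{Realization and holding times}

Every $Q$-process has a realization $X$ as a c\`adl\`ag strong Markov process on $\overline{\bN}_\partial$; see \cite[\S4]{LiRK}. We write $(\sF_t)$ for its augmented natural filtration and $\bP_\lambda$ for its law on $\bD$ when the initial distribution is $\lambda\in\mathcal P(\bN_\partial)$. Since $(p_{ij}(t))$ is stochastic on $\bN_\partial$, we have $\bP_\lambda(X_t=\infty)=0$ for each fixed $t$. The matrix $Q$ has its usual meaning (see \cite[II, \S5 and \S15]{C67}):
\begin{itemize}
\item[(H)] Started at $k\in\bN$, the process stays at $k$ for an exponential time of rate $q_k$ and then jumps to $k-1$ or $k+1$.
\end{itemize}

\subsection{Boundary parameters}

The minimal $Q$-process is sent to $\partial$ at its explosion time $\zeta^{\min}$. Let $\Phi^{\min}$ be its resolvent matrix and let $u_\alpha(i):=\bE^{\min}_ie^{-\alpha\zeta^{\min}}$, so that
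\begin{equation}\label{eq:min}
\alpha\sum_{j\in\bN}\Phi^{\min}_{ij}(\alpha)=1-u_\alpha(i),\qquad i\in\bN.
\end{equation}
As in \cite{LiA}, we assume that explosion occurs; otherwise there is only one $Q$-process. Then $0<u_\alpha<1$ on $\bN$. Put $\mu_0:=1$ and $\mu_k:=b_0\cdots b_{k-1}/(a_1\cdots a_k)$. In Feller's terminology, $\infty$ is regular if $\mu(\bN)<\infty$ and an exit otherwise.

Let $\sQ$ be the set of triples $(\gamma,\beta,\nu)$, with $\gamma,\beta\in[0,\infty)$ and $\nu=(\nu_k)$ a measure on $\bN$, such that
\[
\nu(1-u_\alpha)<\infty\ \text{ for all }\alpha>0,\qquad \beta+\nu(\bN)>0,\qquad \beta=0\ \text{ if $\infty$ is an exit}.
\]
(The first condition is often written in an equivalent form using the scale function; see \cite[\S7.10]{WY92}.) By the Feller--Yang classification \cite[\S7.6]{WY92}, the non-minimal $Q$-processes are exactly those whose resolvent is given, for some triple in $\sQ$, by
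\begin{equation}\label{eq:res}
\Phi_{ij}(\alpha)=\Phi^{\min}_{ij}(\alpha)+\frac{u_\alpha(i)}{Z_\alpha}\Big(\sum_{k\in\bN}\nu_k\Phi^{\min}_{kj}(\alpha)+\beta\mu_ju_\alpha(j)\Big),\qquad i,j\in\bN,
\end{equation}
where
\[
Z_\alpha:=\gamma+\nu(1-u_\alpha)+\alpha\beta\,\mu(u_\alpha)\in(0,\infty).
\]
In the exit case the terms containing $\beta$ are absent. Summing \eqref{eq:res} over $j$ and using \eqref{eq:min} gives
\begin{equation}\label{eq:kill}
\Phi_{i\partial}(\alpha)=\frac{\gamma\,u_\alpha(i)}{\alpha Z_\alpha},\qquad i\in\bN.
\end{equation}

\section{Convergence of transition matrices}\label{SEC3}

In this section and the next, $X$ and $X^{(n)}$, $n\ge1$, are $Q$-processes. We first recall the hypothesis of the main theorem from \cite[Definition~5.1]{LiA}.

\begin{definition}\label{DEF31}
Triples $(\gamma^{(n)},\beta^{(n)},\nu^{(n)})\in\sQ$ \emph{converge} to $(\gamma,\beta,\nu)\in\sQ$ if $\gamma^{(n)}\to\gamma$, $\beta^{(n)}\to\beta$, $\nu^{(n)}_k\to\nu_k$ for each $k\in\bN$, and $\nu^{(n)}(1-u_{\alpha_0})\to\nu(1-u_{\alpha_0})$ for some $\alpha_0>0$.
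\end{definition}

\begin{lemma}\label{LM32}
If the triples of $X^{(n)}$ converge to the triple of $X$, then
\begin{equation}\label{eq:Rconv}
\Phi^{(n)}_{ij}(\alpha)\to\Phi_{ij}(\alpha)\qquad\text{for all }i,j\in\bN_\partial,\ \alpha>0.
\end{equation}
\end{lemma}

\begin{proof}
By Scheff\'e's lemma,
\begin{equation}\label{eq:l1}
\sum_{k\in\bN}|\nu^{(n)}_k-\nu_k|\,(1-u_\alpha(k))\to0
\end{equation}
for $\alpha=\alpha_0$. This extends to every $\alpha>0$, because $1-e^{-\alpha t}\le\max(1,\alpha/\alpha_0)(1-e^{-\alpha_0t})$. Hence $Z^{(n)}_\alpha\to Z_\alpha$. By \eqref{eq:min} we have $0\le\alpha\Phi^{\min}_{kj}(\alpha)\le1-u_\alpha(k)$, so \eqref{eq:l1} also gives the convergence of the sum over $k$ in \eqref{eq:res}. Now pass to the limit in \eqref{eq:res} and \eqref{eq:kill}. The row $i=\partial$ is the same for all processes.
\end{proof}

\begin{lemma}\label{LM33}
If \eqref{eq:Rconv} holds, then
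\begin{equation}\label{eq:Pconv}
p^{(n)}_{ij}(t)\to p_{ij}(t)\qquad\text{for all }i,j\in\bN_\partial,\ t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We may take $i\in\bN$. For any $Q$-process, the Chapman--Kolmogorov equation and (H) give
\[
|p_{ij}(t+h)-p_{ij}(t)|=\Big|\sum_{k\in\bN_\partial\setminus\{i\}}p_{ik}(h)\big(p_{kj}(t)-p_{ij}(t)\big)\Big|\le1-p_{ii}(h)\le q_ih.
\]
By the Arzel\`a--Ascoli theorem, every subsequence of $(p^{(n)}_{ij})_n$ has a further subsequence that converges locally uniformly. The limit is bounded and continuous, and its Laplace transform is $\Phi_{ij}$ by \eqref{eq:Rconv}. So it equals $p_{ij}$.
\end{proof}

\section{Weak convergence in the Skorohod topology}\label{SEC4}

\subsection{Tightness}

The following estimate is the key step. Its right-hand side is the same for all $Q$-processes.

\begin{lemma}\label{LM41}
Let $N\in\bN$ and $q:=\max(q_0,\dots,q_N)$. For every $Q$-process $X$, every $i\in F_N$ and all $\delta,T>0$,
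\[
\bP_i\Big(w'(X,\delta,T)>\frac1{N+1}\Big)\le e^T q(1+q)\,\delta.
\]
\end{lemma}

\begin{proof}
Let $\tau_0:=0$ and let $\tau_1,\tau_2,\dots$ be the successive jump times of $Y:=X\wedge N$, with $\tau_m:=\infty$ if there are fewer than $m$ jumps. These are stopping times, and $\tau_m\uparrow\infty$. We claim that
\begin{equation}\label{eq:key}
X_{\tau_m}\in F_N\qquad\text{a.s. on }\{\tau_m<\infty\}.
\end{equation}
This holds for $m=0$. Assume it for $m$, and suppose that $\tau_{m+1}<\infty$, so that $X_{\tau_m}\ne\partial$. If $X_{\tau_m}=k<N$, then $\tau_{m+1}$ is the time at which $X$ leaves $k$. By (H) and the strong Markov property, $X_{\tau_{m+1}}=k\pm1\in F_N$. If $X_{\tau_m}=N$, then $Y_{\tau_{m+1}}\neq N$, and so $X_{\tau_{m+1}}=Y_{\tau_{m+1}}\in F_N$. This proves \eqref{eq:key}.

After time $\tau_m$, the process $Y$ cannot jump before $X$ leaves the state $X_{\tau_m}$. Hence \eqref{eq:key}, (H) and the strong Markov property give
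\begin{equation}\label{eq:gap}
\bP_i(\tau_{m+1}-\tau_m>t\mid\sF_{\tau_m})\ge e^{-qt}\qquad\text{on }\{\tau_m<\infty\},\quad t\ge0.
\end{equation}
In particular $\bE_i[e^{-\tau_{m+1}}\mid\sF_{\tau_m}]\le\frac{q}{1+q}e^{-\tau_m}$, and therefore
\[
\sum_{m\ge0}\bP_i(\tau_m<T)\le e^T\sum_{m\ge0}\Big(\frac q{1+q}\Big)^m=e^T(1+q).
\]
Using \eqref{eq:gap} once more, we get
\[
\bP_i\big(\tau_m<T\text{ and }\tau_{m+1}-\tau_m\le\delta\text{ for some }m\big)\le q\delta\cdot e^T(1+q).
\]
Outside this event, let $M$ be the first index with $\tau_M\ge T$. The partition $\tau_0,\dots,\tau_{M-1}$, $\tau_M\wedge(T+\delta)$ has all gaps larger than $\delta$, and $Y$ is constant on each of its half-open intervals. By \eqref{eq:cap}, $w'(X,\delta,T)\le1/(N+1)$.
\end{proof}

\subsection{Weak convergence}

We can now characterize weak convergence of arbitrary $Q$-processes.

\begin{theorem}\label{THM42}
The following are equivalent:
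\begin{itemize}
\item[(a)] The resolvent matrices converge, as in \eqref{eq:Rconv}.
\item[(b)] The transition matrices converge, as in \eqref{eq:Pconv}.
\item[(c)] Whenever $\lambda^{(n)}\to\lambda$ weakly in $\mathcal P(\bN_\partial)$, the laws $\bP^{(n)}_{\lambda^{(n)}}$ converge weakly to $\bP_\lambda$ on $(\bD,d)$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{LM33} shows that (a) implies (b). Assume (b); we verify the hypotheses of (S1). For $0=t_0<t_1<\dots<t_m$ and $i_0,\dots,i_m\in\bN_\partial$, the probability
\[
\bP^{(n)}_{\lambda^{(n)}}\big(\omega(t_0)=i_0,\dots,\omega(t_m)=i_m\big)=\lambda^{(n)}_{i_0}\prod_{l=1}^mp^{(n)}_{i_{l-1}i_l}(t_l-t_{l-1})
\]
converges to the corresponding probability under $\bP_\lambda$. All these distributions have total mass one on the countable set $\bN_\partial^{m+1}$. By Scheff\'e's lemma, the finite-dimensional distributions converge.

Given $\varepsilon,T>0$, choose $N$ with $1/(N+1)<\varepsilon$ and $\lambda(F_N)\ge1-\varepsilon/2$. Since $\lambda^{(n)}(F_N)\to\lambda(F_N)$, Lemma~\ref{LM41} gives
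\[
\limsup_{n\to\infty}\bP^{(n)}_{\lambda^{(n)}}\big(w'(\cdot,\delta,T)\ge\varepsilon\big)\le\frac\varepsilon2+e^Tq(1+q)\delta,
\]
which is at most $\varepsilon$ for small $\delta$. Thus (c) holds.

Finally, for $j\in\bN_\partial$ the function $1_{\{j\}}$ is continuous on $\overline{\bN}_\partial$. By (S2), the functional $\omega\mapsto\int_0^\infty e^{-\alpha t}1_{\{j\}}(\omega(t))\,dt$ is bounded and continuous on $\bD$. Applying (c) to it with $\lambda^{(n)}=\lambda=\delta_i$ gives (a).
\end{proof}

The main theorem follows. It is \cite[Theorem~5.7]{LiA}, except that there the limit is not allowed to be a Doob process.

\begin{theorem}\label{THM43}
Let $(\gamma^{(n)},\beta^{(n)},\nu^{(n)})\in\sQ$ converge to $(\gamma,\beta,\nu)\in\sQ$ as in Definition~\ref{DEF31}, and let $X^{(n)}$ and $X$ be the corresponding $Q$-processes. If $\lambda^{(n)}\to\lambda$ weakly in $\mathcal P(\bN_\partial)$, then
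\[
\lim_{n\to\infty}\int_\bD f\,d\bP^{(n)}_{\lambda^{(n)}}=\int_\bD f\,d\bP_\lambda
\]
for every bounded function $f$ on $\bD$ that is continuous for the Skorohod topology.
\end{theorem}

\begin{proof}
By Lemma~\ref{LM32}, condition (a) of Theorem~\ref{THM42} holds. Hence so does (c).
\end{proof}

\begin{remark}
For a Doob limit it matters that the initial distributions do not escape to $\infty$. Take the Doob process that restarts from $0$, and start it at $n$. Since $u_\alpha(n)\to1$ \cite[Lemma~4.1]{LiRK}, the time at which it first reaches $0$ tends to zero in probability, so these laws are not tight on $\bD$. Thus no tightness estimate that is uniform in the starting point can cover Doob limits. Lemma~\ref{LM41} is uniform in the process instead, and by \eqref{eq:key} it needs only finitely many starting points.
\end{remark}

\section{Convergence of Wang's approximation}\label{SEC5}

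The triples of Wang's processes need not converge in the sense of Definition~\ref{DEF31}; see \cite[\S6.1]{LiA}. We therefore argue directly on the paths.

\subsection{The approximating processes}

Let $X$ be a $Q$-process and fix $n\in\bN$. Put $\sigma_0:=0$ and, for $m\ge1$,
\[
\eta_m:=\inf\{t>\sigma_{m-1}:X_{t-}=\infty\},\qquad \sigma_m:=\inf\{t\ge\eta_m:X_t\in F_n\},
\]
with $\inf\emptyset:=\infty$. Wang's process $X^{(n)}$ is obtained by deleting the set of times $G_n:=\bigcup_{m\ge1}[\eta_m,\sigma_m)$ and closing the gaps. In formulas,
\begin{equation}\label{eq:wang}
A_n(s):=\Leb([0,s]\setminus G_n),\qquad\rho_n(t):=\inf\{s:A_n(s)>t\},\qquad X^{(n)}_t:=X_{\rho_n(t)}.
\end{equation}
It is a Doob process \cite{WY92, LiT}, but we do not use this. Our argument rests on the evident inclusion
\begin{equation}\label{eq:G}
G_n\subset\{t:X_t\notin F_n\}.
\end{equation}

\begin{remark}
For completeness we recall why $A_n(\infty)=\infty$ a.s., so that \eqref{eq:wang} defines a path in $\bD$. For the minimal process nothing is deleted. Otherwise \eqref{eq:res} gives $\Phi_{i0}(1)\ge c\,u_1(i)$ for some $c>0$ and all $i\in\bN$. Also $u_1(i)\ge u_1(0)$, since a path from $0$ passes through $i$ before it explodes. So the probability of hitting $F_0$ is bounded below uniformly over starting points in $\bN_\partial$. By the Markov property and L\'evy's zero--one law, $X$ visits $F_0$ at arbitrarily large times. By (H) it spends infinite time there, and by \eqref{eq:G} none of that time is deleted.
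\end{remark}

\subsection{Almost sure and weak convergence}

We write $\bP^{(n)}_\lambda$ for the law of $X^{(n)}$ under $\bP_\lambda$.

\begin{theorem}\label{THM52}
Let $X$ be any $Q$-process and let $X^{(n)}$ be given by \eqref{eq:wang}. For every $\lambda\in\mathcal P(\bN_\partial)$,
\begin{equation}\label{eq:as}
d(X^{(n)},X)\to0\qquad\bP_\lambda\text{-a.s.}
\end{equation}
Moreover, if $\lambda^{(n)}\to\lambda$ weakly in $\mathcal P(\bN_\partial)$, then $\bP^{(n)}_{\lambda^{(n)}}$ converges weakly to $\bP_\lambda$ on $(\bD,d)$.
\end{theorem}

\begin{proof}
By Fubini's theorem, $\Leb\{t:X_t=\infty\}=0$ almost surely. Fix such a path. The sets $\{t:X_t\notin F_n\}$ decrease to $\{t:X_t=\infty\}$, so \eqref{eq:G} gives
\begin{equation}\label{eq:clock}
A_n(s)\to s\qquad\text{for every }s\ge0.
\end{equation}

Fix $N\in\bN$ and $T>0$. Choose $0=s_0<\dots<s_M$ with $s_M>T$ such that $X\wedge N$ is constant on each $[s_m,s_{m+1})$. Let $\ell_n$ be the function that interpolates linearly between the values $\ell_n(s_m)=A_n(s_m)$ and has slope one after $s_M$. By \eqref{eq:clock}, $\ell_n$ is an increasing homeomorphism of $[0,\infty)$ for large $n$, and $\ell_n(t)\to t$ uniformly. For such $n$ and for $t\in[s_m,s_{m+1})$ we have
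\[
A_n(s_m)\le\ell_n(t)<A_n(s_{m+1}).
\]
Since $A_n$ is continuous and nondecreasing, this forces $\rho_n(\ell_n(t))\in[s_m,s_{m+1})$. Therefore $X^{(n)}_{\ell_n(t)}\wedge N=X_t\wedge N$ for all $t\in[0,T]$. As $T$ is arbitrary, (S2) gives $d(X^{(n)}\wedge N,X\wedge N)\to0$. By \eqref{eq:cap} and (S2), capping moves a path by at most $1/(N+1)$ in the metric $d$. Hence
\[
\limsup_{n\to\infty}d(X^{(n)},X)\le\frac2{N+1},
\]
and letting $N\to\infty$ proves \eqref{eq:as}.

For a bounded continuous function $f$ on $\bD$,
\[
\big|\bE_{\lambda^{(n)}}f(X^{(n)})-\bE_\lambda f(X)\big|\le\|f\|_\infty\sum_{i\in\bN_\partial}|\lambda^{(n)}_i-\lambda_i|+\bE_\lambda\big|f(X^{(n)})-f(X)\big|.
\]
The first term tends to zero by Scheff\'e's lemma. The second does so by \eqref{eq:as} and dominated convergence.
\end{proof}

\begin{remark}
For a Feller $Q$-process, the second assertion is \cite[Theorem~6.1]{LiA}. By (S2), convergence in $d$ implies convergence in Lebesgue measure on bounded intervals. So both assertions also hold for the topology of convergence in measure, which is \cite[Theorem~6.2]{LiA}.
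\end{remark}

\end{document}
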